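\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\RHS}{\mathcal S}
\newcommand{\tree}{\mathrm t}
\newcommand{\dyck}{\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Refined Horton--Strahler numbers: an exchange of tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry, Albenque, Donderwinkel and Khanfir showed that the refined
Horton--Strahler number of full binary trees with $n$ internal vertices has
the same distribution as the height of Dyck paths of length $2n$.

We give a short proof of their theorem. We split a tree at its root and a path
at its first return to zero. The two resulting recurrences differ in one term,
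and these terms are seen to be equal by turning one path upside down and
exchanging its tail with that of another.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to derive the main theorem of Addario-Berry, Albenque,
Donderwinkel \& Khanfir~\cite{AADK} from a single involution on pairs of walks.
We begin with the definitions and some background, then state the theorem and
compare our argument with earlier ones.

A \emph{full binary tree}, or simply a \emph{tree}, is a finite nonempty set
$\tree$ of words on $\{1,2\}$, closed under taking prefixes, such that
$u1\in\tree$ if and only if $u2\in\tree$. Its root is the empty word
$\emptyset$. A vertex $u$ is \emph{internal} if $u1\in\tree$, and the
\emph{size} of $\tree$ is its number of internal vertices. Each tree of size
$n+1$ can be written in exactly one way as
\[
\langle\tree_1,\tree_2\rangle
:=\{\emptyset\}\cup\{1u:u\in\tree_1\}\cup\{2u:u\in\tree_2\},
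\]
where $\tree_1$ and $\tree_2$ are trees of total size $n$. Let $u\wedge v$ be
the longest common prefix of $u$ and $v$. An \emph{embedding} of one tree in
another is a map $\varphi$ that is strictly increasing for the lexicographic
order and satisfies $\varphi(u\wedge v)=\varphi(u)\wedge\varphi(v)$ for all
$u,v$.

A \emph{walk} is a finite nonempty sequence of integers with steps $\pm1$, and
its \emph{length} is its number of steps. A \emph{Dyck path} is a nonnegative
walk $\dyck$ from $0$ to $0$, and its \emph{height} $\|\dyck\|$ is its largest
value.

The Horton--Strahler number of a tree, which comes from the study of
rivers~\cite{Horton,Strahler}, is the largest $s$ such that the complete binary
tree of height $s$ embeds in it. Flajolet, Raoult \& Vuillemin~\cite{FRV} and
Kemp~\cite{Kemp} found that there are as many trees of size $n$ with
Horton--Strahler number $s$ as Dyck paths $\dyck$ of length $2n$ with
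$\lfloor\log_2(1+\|\dyck\|)\rfloor=s$. For bijections related to this identity,
see Fran\c con~\cite{Francon}, Zeilberger~\cite{Zeilberger} and
Viennot~\cite{Viennot}.

The refinement introduced in~\cite{AADK} removes the logarithm. It is built on
the trees
\[
\tau_0=\{\emptyset\},\qquad
\tau_{h+1}=\langle\tau_{\lceil h/2\rceil},\tau_{\lfloor h/2\rfloor}\rangle
\quad(h\ge0).
\]
By induction, $\tau_h$ has size $h$ and is contained in $\tau_{h+1}$, and
$\tau_{2^s-1}$ is the complete binary tree of height $s$. The \emph{refined
Horton--Strahler number} $\RHS(\tree)$ is the largest $r$ such that $\tau_r$
embeds in $\tree$. As the trees $\tau_r$ are nested, $\tau_r$ embeds in $\tree$
exactly when $r\le\RHS(\tree)$. Let $\cB_{n,h}$ be the set of trees $\tree$ of
size $n$ with $\RHS(\tree)=h$, and let $\cD_{n,h}$ be the set of Dyck paths of
length $2n$ and height $h$.

\begin{thm}[{\cite[Theorem 1.1]{AADK}}]\label{thm:main}
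The sets $\cB_{n,h}$ and $\cD_{n,h}$ have the same cardinality for all integers
$n,h\ge0$.
\end{thm}

Section~\ref{sec:trees} describes how $\RHS$ behaves at the root of a tree, and
Section~\ref{sec:exchange} contains the involution and the proof of the
theorem. Neither relies on any outside result.

The proof in~\cite{AADK} decomposes a tree along a spine and a path into a
sequence of subpaths of three kinds, cutting at half its height. It then
inverts both decompositions and matches the pieces recursively. The theorem can
also be deduced from earlier work on pattern avoidance by Dairyko, Pudwell,
Tyner \& Wynn~\cite[Section 4]{DPTW}. They split trees at the root, solve the
resulting equation for the generating function of trees avoiding a given
pattern, and show by a computation with rational functions that the answer
depends only on the size of the pattern. When the pattern is a comb, they
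obtain the continued fraction that counts Dyck paths of bounded
height~\cite{dBKR}.

Our argument is closest to that of~\cite{DPTW}: we too split at the root and
show that it does not matter how the size of the pattern is shared between its
two sides. Our contribution is Lemma~\ref{lem:exchange}, which shows that all
the ways of sharing lead to one and the same set, namely the pairs of walks
that cross a strip in opposite directions. As a result, we need no spinal
decomposition, no parity cases and no generating functions. Exchanging the
tails of two paths is a classical device, going back to Karlin \&
McGregor~\cite{KM}, Lindstr\"om~\cite{Lindstrom} and Gessel \&
Viennot~\cite{GV}.

\section{A root decomposition of binary trees}\label{sec:trees}

The following consequence of the definitions is a reformulation
of~\cite[Proposition 2.1]{AADK}, and is also the starting point of~\cite{DPTW}.
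We include the proof.

\begin{prop}\label{prop:root}
Let $h\ge0$, $a=\lceil h/2\rceil$ and $b=\lfloor h/2\rfloor$. A tree
$\tree=\langle\tree_1,\tree_2\rangle$ has $\RHS(\tree)>h$ if and only if
\[
\RHS(\tree_1)>h,\quad\text{or}\quad\RHS(\tree_2)>h,\quad\text{or}\quad
\big(\RHS(\tree_1)\ge a\text{ and }\RHS(\tree_2)\ge b\big).
\]
\end{prop}

\begin{proof}
Let $\varphi$ be an embedding of $\tau_{h+1}=\langle\tau_a,\tau_b\rangle$ in
$\tree$. It preserves the prefix relation, since it preserves $\wedge$. If
$\varphi(\emptyset)$ begins with the letter $i$, then so does every
$\varphi(u)$, and $\tau_{h+1}$ embeds in $\tree_i$. If
$\varphi(\emptyset)=\emptyset$, then $\varphi(1)$ and $\varphi(2)$ are nonempty
words, in increasing order, with $\varphi(1)\wedge\varphi(2)=\emptyset$. They
therefore begin with $1$ and $2$ respectively, so $\tau_a$ embeds in $\tree_1$
and $\tau_b$ embeds in $\tree_2$.

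Conversely, an embedding $\psi:\tau_{h+1}\to\tree_i$ gives the embedding
$u\mapsto i\psi(u)$ of $\tau_{h+1}$ in $\tree$. Two embeddings
$\psi_1:\tau_a\to\tree_1$ and $\psi_2:\tau_b\to\tree_2$ give the embedding
$\emptyset\mapsto\emptyset$, $iu\mapsto i\psi_i(u)$.
\end{proof}

\section{The exchange}\label{sec:exchange}

For $n,a,b\ge0$, let $N_n(a,b)$ be the number of pairs $(\dyck_1,\dyck_2)$ of
Dyck paths of total length $2n$ such that
\[
a\le\|\dyck_1\|\le a+b\qquad\text{and}\qquad b\le\|\dyck_2\|\le a+b.
\]

\begin{lem}\label{lem:exchange}
The number $N_n(a,b)$ depends only on $n$ and $h=a+b$.
\end{lem}

\begin{proof}
Consider the pairs of walks in $\{0,\ldots,h\}$, of total length $2n$, in which
both walks visit $a$. Cut each walk at its first visit to $a$, and exchange the
two tails. The parts up to these first visits are unchanged, so this operation
is an involution. It swaps the two endpoints, and hence is a bijection between
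\begin{enumerate}
\item[(i)] the pairs (walk from $0$ to $0$, walk from $h$ to $h$) in which both
walks visit $a$, and
\item[(ii)] the pairs (walk from $0$ to $h$, walk from $h$ to $0$) in which
both walks visit $a$.
\end{enumerate}
The pairs in (i) are exactly the pairs $(\dyck_1,\,h-\dyck_2)$ with
$(\dyck_1,\dyck_2)$ counted by $N_n(a,b)$, because $h-\dyck_2$ visits $a$ if
and only if $\dyck_2$ visits $b$. In (ii), the visits to $a$ are automatic,
since a walk between $0$ and $h$ passes through every level. So the set (ii)
does not depend on $a$.
\end{proof}

For example, take $a=2$, $b=1$ and $\dyck_1=\dyck_2=01210$. Then
$h-\dyck_2=32123$, and the exchange is
\[
(012\,|\,10,\ \ 32\,|\,123)\ \longleftrightarrow\ (012\,|\,123,\ \ 32\,|\,10).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the size. For size $0$ there is one tree and one path, and
both statistics vanish. Suppose that the theorem holds for all sizes up to $n$
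and all $h$. Then the statistic $(\RHS(\tree_1),\RHS(\tree_2))$ on pairs of
trees of total size $n$ takes each value as many times as the statistic
$(\|\dyck_1\|,\|\dyck_2\|)$ does on pairs of Dyck paths of total length $2n$.

Fix $h\ge0$, and let $M$ be the common number of such pairs for which both
coordinates are at most $h$. By Proposition~\ref{prop:root}, the trees of size
$n+1$ with $\RHS\le h$ correspond to the $M$ pairs of trees, less those with
$\RHS(\tree_1)\ge\lceil h/2\rceil$ and $\RHS(\tree_2)\ge\lfloor h/2\rfloor$. By
the previous paragraph,
\begin{equation}\label{eq:trees}
\sum_{k=0}^{h}|\cB_{n+1,k}|=M-N_n(\lceil h/2\rceil,\lfloor h/2\rfloor).
\end{equation}

Cutting at the first return to $0$, a Dyck path of length $2n+2$ consists in
exactly one way of an up-step, a Dyck path $\dyck_1$ raised by one, a
down-step, and a Dyck path $\dyck_2$. Its height is
$\max(1+\|\dyck_1\|,\|\dyck_2\|)$. The paths of height at most $h$ thus
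correspond to the $M$ pairs of paths, less those with $\|\dyck_1\|=h$, and so
\begin{equation}\label{eq:paths}
\sum_{k=0}^{h}|\cD_{n+1,k}|=M-N_n(h,0).
\end{equation}

By Lemma~\ref{lem:exchange}, the right-hand sides of \eqref{eq:trees} and
\eqref{eq:paths} are equal. This holds for every $h\ge0$, so
$|\cB_{n+1,h}|=|\cD_{n+1,h}|$ for every $h\ge0$.
\end{proof}

\begin{rem}
Although the theorem does not require it, the proof also yields a recursive
bijection $\cB_{n,h}\to\cD_{n,h}$, less direct than that of~\cite{AADK}. The
induction step consists of explicit bijections and two subtractions: the one in
\eqref{eq:trees}--\eqref{eq:paths}, and the passage from ``at most $h$'' to
``exactly $h$''. Both are covered by the simplest case of the involution
principle of Garsia \& Milne~\cite{GM}. Given finite sets $B\subseteq A$ and
$B'\subseteq A'$ and bijections $f:A\to A'$ and $g:B\to B'$, draw arrows
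$x\to f(x)$ for $x\in A$ and $g(y)\to y$ for $y\in B$ on the disjoint union of
$A$ and $A'$. The arrows form disjoint cycles and paths, and the paths match
$A\setminus B$ with $A'\setminus B'$.
\end{rem}

\end{document}
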